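\documentclass[11pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\cT{\mathcal{T}}
\def\one{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{One-arm domination time in DLA on expander cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Diffusion limited aggregation on a cylinder $G\times\Z$ grows exactly one infinite tree. For a $d$-regular graph $G$ with $N$ vertices, let $\upsilon_G$ be the index of the last particle that joins any other tree. The elementary bound on $\upsilon_G$ is $e^{O(N\log N)}$. We prove that $\upsilon_G$ is polynomial in $N$ on every family of fixed-degree expanders. If the nontrivial eigenvalues of the walk on $G$ tend to zero and $d=N^{o(1)}$, we find the exponent: $\upsilon_G=N^{1+o(1)}$, and all finite trees have height $N^{o(1)}$. The upper bounds come with exponential tails. The case of the cycle remains open.
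\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In Diffusion Limited Aggregation (DLA), introduced by Witten and Sander \cite{WS81}, random walks arrive one at a time from infinity and stick where they meet the aggregate. Exposed parts of the aggregate intercept walks that would otherwise reach the parts behind them. This screening is believed to decide which arms survive, but little about it has been proved. The main rigorous estimate for the lattice model is Kesten's upper bound on the length of the arms \cite{Kes87}.

Benjamini and Yadin \cite{BY08} studied DLA on a cylinder $G\times\Z$. They showed that when $G$ mixes rapidly, the aggregate uses $o(|G|)$ particles per layer. On any cylinder the aggregate is a forest of competing trees, and only one tree grows forever. Chen, Procaccia and Zong \cite{CPZ25} call the moment at which the competition ends the \emph{one-arm domination time}, and they single out its estimation for DLA as a difficult problem. The elementary argument waits until consecutive particles cover a whole layer above the aggregate. For a base with $N$ vertices this gives the bound $e^{O(N\log N)}$.

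Precise answers are known for the cylindrical Hastings--Levitov$(0)$ process (CHL), which is built from independent conformal maps \cite{HL98,NT12}. On a cylinder of width $N$, domination takes order $N^3$ particles and occurs at height of order $N^2$ \cite{CPZ25}. The limit law was found in \cite{CLPZ26}, and the related tree completion time in \cite{FSZ26}. In CHL the harmonic measure of a tree is a martingale, a property that is not available for DLA. Emergence of a single arm has also been studied for DLA on a tree \cite{BPP97}, for a mean-field model without branching \cite{ACSS16}, and for a one-dimensional toy chain \cite{LOP22}.

In this paper we treat DLA itself, with its true harmonic measure and unrestricted branching, on cylinders whose base has a spectral gap. To our knowledge, these are the first polynomial bounds on its one-arm domination time.

\subsection{Definitions}
Let $G$ be a connected simple $d$-regular graph with $N$ vertices, where $d\ge3$. Let $P$ be the transition matrix of its simple random walk, with eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_N$. The \emph{spectral gap} is $1-\lambda_2$, and we put $\kappa=\max(\lambda_2,|\lambda_N|)$.

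In the product graph $G\times\Z$, the point $(x,y)$ has \emph{height} $y$, and $G\times\{y\}$ is \emph{layer} $y$. The \emph{base} $A_0$ consists of all points of height at most $0$. If $A$ is the union of $A_0$ and a finite set, let $u=u_A\ge0$ be the unique function that vanishes on $A$, is harmonic off $A$, and for which $u(x,y)-y$ is bounded on $\{y\ge0\}$. By reversibility, a simple random walk from height $+\infty$ first enters $A$ by a step from $p'\notin A$ to its neighbor $p\in A$ with probability $u(p')/N$.

\begin{definition}[DLA on the cylinder]
Start from $A_0$. Given the current aggregate $A$, choose an edge $(p,p')$ with $p\in A$ and $p'\notin A$ with probability $u_A(p')/N$. Add the particle $p'$ to the aggregate and call $p$ its parent.
\end{definition}

This is the edge version of DLA, which carries a natural forest structure.

\begin{definition}[Trees]
A tree consists of a particle whose parent lies in the base, together with all of its descendants. Almost surely exactly one tree is infinite. The one-arm domination time $\upsilon_G$ is the index of the last particle that belongs to a finite tree.
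\end{definition}

\subsection{Main results}
Our first result shows that on good expanders the domination time is nearly linear.

\begin{theorem}\label{thm:linear}
For every $\varepsilon>0$ there is $\kappa_0>0$ with the following property. If $\kappa\le\kappa_0$ and $d\le N^{\kappa_0}$, then
\[
\P\big(\upsilon_G>tN^{1+\varepsilon}\big)\le e^{-t}\qquad\text{for all }t\ge1.
\]
In particular, $\E[\upsilon_G]\le2N^{1+\varepsilon}$.
\end{theorem}

The degree may be a constant. For example, the theorem applies to non-bipartite Ramanujan graphs \cite{LPS88} of any large fixed degree, and with high probability to random regular graphs \cite{Fri08} of any large fixed degree, as $N\to\infty$. The exponent $1$ cannot be lowered.

\begin{theorem}\label{thm:lower}
If $N\to\infty$ and $d\le\sqrt N$, then $\P\big(\upsilon_G\ge\lfloor N/(d\log^2N)\rfloor\big)\to1$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
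Along any sequence of graphs with $\kappa\to0$ and $d=N^{o(1)}$, we have $\E[\upsilon_G]=N^{1+o(1)}$ and
\[
\frac{\log\upsilon_G}{\log N}\longrightarrow1\qquad\text{in probability.}
\]
Moreover, for every $\varepsilon>0$, with probability tending to one all finite trees have height at most $N^\varepsilon$.
\end{corollary}

Finally, any spectral gap suffices for a polynomial bound.

\begin{theorem}\label{thm:gap}
For every $d\ge3$ there are $C$ and $N_0$ with the following property. If $N\ge N_0$ and the spectral gap of $G$ is at least $\gamma\in[N^{-1/4},1]$, then
\[
\P\big(\upsilon_G>tN^{C/\gamma^2}\big)\le e^{-t}\qquad\text{for all }t\ge1.
\]
\end{theorem}

The bound is quasi-polynomial when the relaxation time is polylogarithmic, which is the setting of \cite{BY08}. For the torus $(\Z/n\Z)^k$ with $k\ge9$ it gives $\exp(C_kn^4\log n)$ in place of $\exp(C_kn^k\log n)$.

\begin{remark}
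Our results say nothing new about the cycle $G=\Z/N\Z$, which is the base discussed in \cite{CPZ25}. A polynomial bound there remains open. For expanders of fixed degree, the analogy described below suggests that $\upsilon_G$ has order $N\log\log N$. We do not prove this.
\end{remark}

\subsection{Proof overview}
On an expander, the function $u$ is nearly constant on each sparsely occupied layer, and it grows linearly with the height. Hence the population of a sparse layer multiplies at a rate proportional to its distance above the screened zone, and occasionally sends a particle to the next layer. This resembles the traveling waves of population genetics, with height in the role of fitness \cite{DF07,DM11,Sch17}. We borrow that picture, and the standard exponential weights for branching systems, but no result from those papers. The difficulty here is that DLA is not monotone and that its particles screen one another at all distances.

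The basic estimate is a \emph{budget}. A layer holds at most $N$ particles, so its population can multiply only for a limited time. We deduce that slightly below the top of the aggregate, the integral of $u$ over \emph{all future time} is $O(\log N)$ in expectation when the gap is fixed. A tree that lags behind can therefore rise by only $O(\log N)$ further layers. It follows that a tree with a lead of $K\log N$ layers, for a large constant $K$, is likely to win.

It remains to create a lead. For Theorem~\ref{thm:gap} we force one vertical needle to grow quickly. A path count in the spirit of \cite{Kes87} shows that its tip stays exposed. For a fixed gap the cost per step is then bounded, and the total cost is polynomial in $N$.

For Theorem~\ref{thm:linear} the cost must be $N^{o(1)}$, so we can afford only a small push. We first show that the process quickly reaches a state whose top layers are sparse. We then speed up, by a small relative amount $\delta$, the births that raise the maximal height. This gives one tree a small lead. Convexity of $u$ and the budget show that screening amplifies the lead exponentially, so the push is needed only for $O(\log(1/\delta))$ rounds.

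\subsection{Organization of the paper}
Section~\ref{sec:est} contains the estimates of harmonic measure, including the budget. In Section~\ref{sec:bounds} we prove Theorem~\ref{thm:lower} and reduce the upper bounds to the creation of a lead. Theorem~\ref{thm:gap} is proved in Section~\ref{sec:gap}, Theorem~\ref{thm:linear} in Section~\ref{sec:linear}, and Corollary~\ref{cor:sharp} in Section~\ref{sec:height}. The appendix records a change of measure inequality.

\section{Estimate of harmonic measure}\label{sec:est}
This section describes $u$ layer by layer and then bounds its integral over time. All estimates hold for an arbitrary initial aggregate.

\subsection{Conventions and preliminaries}
We work along a sequence of graphs with $N\to\infty$, in one of two regimes.
\begin{itemize}
\item[(A)] The degree $d$ is fixed and the gap is at least $\gamma\in[N^{-1/4},1]$. Constants may depend on $d$.
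\item[(B)] $\kappa\to0$ and $d=N^{o(1)}$. Here $\gamma=1-\kappa$ and constants are absolute.
\end{itemize}
In regime (B) we have $d\to\infty$, because $N/d=\operatorname{tr}P^2\le1+N\kappa^2$. All inequalities are asserted for large $N$. Put
\[
L=\log N,\qquad D=\log d,\qquad q=\frac{L}{\gamma D}.
\]
In both regimes $\gamma q\to\infty$.

We run DLA in continuous time, with the edge $(p,p')$ ringing at rate $u(p')/d$. The total rate is $N/d$, and $\cL$ denotes the generator. Let $H$ be the maximal height of the aggregate. Let $n_y$ be the number of occupied points of layer $y$, let $\one_y$ be their indicator function on $G$, and put $M_y=\sum_{z\ge y}n_z$.

Write $u_y=u(\cdot,y)$. Let $U(y)\le V(y)\le W(y)$ be the mean, the root mean square and the maximum of $u_y$, and put
\[
\hat U=U+1,\qquad F=W(H+1),\qquad \sigma_y=\|u_y-U(y)\|.
\]
Norms and inner products are those of $\ell^2(G)$ with counting measure. The sequence $\sigma_y$ is bounded. The flux into the occupied points of layer $y$ is
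\[
\Phi_y=\langle\one_y,\;dPu_y+u_{y+1}+u_{y-1}\rangle .
\]
After division by $d$, its three terms are the rates of horizontal, upward and downward births with parent in layer $y$.

\begin{lemma}\label{lem:field}
The functions $U,V,W$ vanish for $y\le0$, are convex and nondecreasing, have increments at most $1$, and decrease as the aggregate grows. Moreover:
\begin{enumerate}
\item $U(y+1)-U(y)=N^{-1}\sum_{z\le y}\Phi_z$. In particular $F\ge U(H+1)=\hat U(H)\ge1$.
\item $W(y)\le(1+N^{-1})(U(y)+2\sqrt q)$, and $W(y)\le2U(y+\lceil3q\rceil)+2/N$.
\item For $y\le H$ we have $V(y)\le N/(\gamma dM_y)$. If $M_y\ge2N/\gamma$, then $V(y)\le4\cdot2^{-\gamma M_y/(2N)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Laplacian $\Delta u=d(P-I)u_y+u_{y+1}+u_{y-1}-2u_y$ is nonnegative, is supported on the aggregate, and sums to $\Phi_y$ over layer $y$. Summing it gives (1) and the convexity of $U$. Evaluating it at a maximum point of $u_y$ gives the convexity of $W$. Since $u\Delta u=0$,
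\begin{equation}\label{eq:energy}
d\langle u_y,(I-P)u_y\rangle+2\|u_y\|^2=\langle u_y,u_{y+1}+u_{y-1}\rangle .
\end{equation}
We have $\langle u_y,(I-P)u_y\rangle\ge\gamma\sigma_y^2$. As $u_y$ has at least $n_y$ zeros, Cauchy--Schwarz gives $\sigma_y^2\ge(n_y/N)\|u_y\|^2$. Therefore
\begin{equation}\label{eq:Vconvex}
V(y+1)-2V(y)+V(y-1)\ge\gamma d\,\frac{n_y}{N}\,V(y).
\end{equation}
All three functions equal $y+O(1)$ as $y\to\infty$, so their increments lie in $[0,1]$. Monotonicity in the aggregate follows from the maximum principle.

For (2), run the walk with generator $\Delta$ for time $T=2L/(\gamma d)=2qD/d$. Its horizontal transition probabilities are at most $N^{-1}+N^{-2}$, and its vertical displacement $X$ is independent of its horizontal position. Since $u$ is subharmonic, $W(y)\le(1+N^{-1})\E U(y+X)$. Now use $\E X_+\le\sqrt{2T}\le2\sqrt q$, and
\[
\E(X-\lceil3q\rceil)_+\le d^{-3q}\E d^X\le d^{-q}\le1/N .
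\]

Summing \eqref{eq:Vconvex} over the layers $z\ge y$ gives the first bound in (3). For the second, cut $[y,\infty)$ into consecutive blocks holding between $N/\gamma$ and $2N/\gamma$ points each. There are at least $\lfloor\gamma M_y/(2N)\rfloor$ complete blocks. For a complete block $[a,b]$, \eqref{eq:Vconvex} gives $V(b+1)-V(b)\ge V(a)$. Thus $V(a)\le1$ and $V(b+1)\ge2V(a)$, and the claim follows.
\end{proof}

For a subset $B$ of the aggregate and $\theta>0$, define
\[
Z_\theta(B)=\sum_{(x,y)\in B}e^{\theta y},\qquad\psi(\theta)=1+\frac{2\cosh\theta}{d}.
\]
We write $Z_\theta$ when $B$ is the whole aggregate. Suppose that $B$ grows only by births from its own points, and that these births occur at heights at most $y$. Every point has $d$ horizontal and two vertical neighbors, so
\begin{equation}\label{eq:first}
\cL Z_\theta(B)\le\psi(\theta)W(y)Z_\theta(B).
\end{equation}
Hence $Z_\theta(B)\exp(-\psi(\theta)\int W(y)\,dt)$ is a supermartingale for as long as this restriction holds. The level $y$ may depend on the current state. Note that $\psi(\theta)\le3$ for $\theta\le D$.

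\subsection{Second moment estimate}
We next control the fluctuations of $u$ within a layer.

\begin{lemma}\label{lem:energy}
For every $y$,
\begin{equation}\label{eq:sigmalow}
U(y)\Phi_y\ge(\gamma d+2)\sigma_y^2-\sigma_y(\sigma_{y+1}+\sigma_{y-1}),\qquad\sigma_y^2\ge n_yU(y)^2 .
\end{equation}
Moreover, $\sigma_{H+j}\le e^{-j\sqrt\gamma}\sigma_H$ for $j\ge0$.
\end{lemma}
\begin{proof}
Split each $u_z$ in \eqref{eq:energy} into its mean and its mean-zero part, and use Lemma~\ref{lem:field}(1). This gives the first inequality. The second holds because $u$ vanishes on the aggregate. For $y>H$ we have $\Phi_y=0$, so $(\gamma d+2)\sigma_y\le\sigma_{y+1}+\sigma_{y-1}$. Since $2\cosh\sqrt\gamma\le\gamma d+2$ and $\sigma$ is bounded, the maximum principle gives the last claim.
\end{proof}

\begin{lemma}\label{lem:fluct}
In regime (B),
\begin{equation}\label{eq:sigmaup}
\sigma_y\le4\sum_{z\in\Z}(2/d)^{|z-y|}\,\hat U(z)\sqrt{n_z}.
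\end{equation}
Let $S=\sum_zw_zn_z\hat U(z)$. If $w_z=d^{-|z-z_0|}$, then $\sum_zw_z\sqrt{n_z}\,\sigma_z\le CS$. If $w_z=e^{\theta z}$ with $D/2\le\theta\le3D/2$, then
\begin{equation}\label{eq:weighted}
\sum_zw_z\sqrt{n_z}\,\sigma_{z+i}\le Ce^{-i\theta/2}S\quad(i=-1,0,1),\qquad\sum_zw_z\Phi_z\le2dS .
\end{equation}
\end{lemma}
\begin{proof}
Let $f=(dPu_y+u_{y+1}+u_{y-1})/(d+2)$. Its mean $\bar f$ is at most $\hat U(y)$, and $u_y=f(1-\one_y)$. Hence
\[
\sigma_y\le\|u_y-\bar f\|\le\|f-\bar f\|+\bar f\sqrt{n_y}\le\frac{d\kappa\sigma_y+\sigma_{y+1}+\sigma_{y-1}}{d+2}+\hat U(y)\sqrt{n_y}.
\]
As $\kappa\le1/2$, this gives $(d/2+2)\sigma_y-\sigma_{y+1}-\sigma_{y-1}\le(d+2)\hat U(y)\sqrt{n_y}$. The Green function of the operator on the left is at most $(2/d)^{1+|z-y|}$. This proves \eqref{eq:sigmaup}.

Since $\hat U(z+j)\le(1+|j|)\hat U(z)$, Cauchy--Schwarz and \eqref{eq:sigmaup} give
\[
\sum_zw_z\sqrt{n_z}\,\sigma_{z+i}\le4S\sum_{j\in\Z}(2/d)^{|j-i|}\Big((1+|j|)\sup_z\frac{w_z}{w_{z+j}}\Big)^{1/2}.
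\]
For both kinds of weights the series is at most a constant times its term $j=i$. The bound on the flux follows from $\Phi_z\le(d+2)n_z\hat U(z)+\sqrt{n_z}(d\kappa\sigma_z+\sigma_{z+1}+\sigma_{z-1})$.
\end{proof}

\subsection{Screening estimate}
We now prove the budget. A subscript $t$ indicates time, and in the next two statements $H$ is the initial maximal height.

\begin{lemma}\label{lem:budget}
There is a constant $K_0$ such that, for $y\le H-K_0q$,
\[
\E\int_0^\infty W_t(y)\,\one\{W_t(y)\ge q/100\}\,dt\le CqD .
\]
In regime (B) this remains true if the rates of vertical births are modified.
\end{lemma}
\begin{proof}
Let $Z=\sum_zw_zn_z$ with the fixed weights $w_z=e^{-\eta|z-H|}$. We take $\eta=\gamma/4$ in regime (A) and $\eta=D$ in regime (B). We claim that
\begin{equation}\label{eq:growth}
\cL Z\ge\frac\gamma4\sum_zw_zn_z\Big(U(z)-\frac4\gamma\Big).
\end{equation}

In regime (A), put $\omega_z=w_z/(U(z)+1/\eta)$. Then $\omega_{z\pm1}\le e^{2\eta}\omega_z\le(1+\gamma d/2)\omega_z$. By \eqref{eq:sigmalow},
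\[
U(z)\Phi_z\ge(\gamma d+1)\sigma_z^2-\tfrac12(\sigma_{z+1}^2+\sigma_{z-1}^2).
\]
Multiplying by $\omega_z$ and summing gives
\[
\sum_zw_z\Phi_z\ge\frac{\gamma d}2\sum_z\omega_z\sigma_z^2\ge\frac{\gamma d}2\sum_zw_zn_z\Big(U(z)-\frac1\eta\Big).
\]
Births from layer $z$ occur at rate $\Phi_z/d$, and each adds at least $w_z/2$ to $Z$. This proves \eqref{eq:growth}.

In regime (B) we count only horizontal births. In layer $z$ they occur at rate at least $n_zU(z)-\kappa\sqrt{n_z}\sigma_z$. Lemma~\ref{lem:fluct} gives $\cL Z\ge\frac12\sum_zw_zn_z(U(z)-1)$. As $\cL Z\ge0$, this implies \eqref{eq:growth}.

We have $1\le Z\le CN/\gamma$. If $K_0$ is large, the layers below $y$ contribute at most $1/2$ to $Z$. Suppose that $W(y)\ge q/100$. Then $U(y)\ge W(y)/2$ by Lemma~\ref{lem:field}(2), and $4/\gamma=o(W(y))$. So \eqref{eq:growth} gives $\cL Z\ge c\gamma W(y)Z$. The jumps of $Z$ are at most $1\le Z$, and therefore $\cL\log Z\ge c\gamma W(y)/2$. The total increase of $\log Z$ is at most $CL=C\gamma qD$, which proves the lemma.
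\end{proof}

Put $M_*=NL^2/\gamma$ and $t_*=dL^3/\gamma$.

\begin{proposition}\label{prop:budget}
There is a constant $K_1$ such that, for $y\le H-K_1q$,
\[
\E\int_0^\infty W_t(y)\,dt\le CqD ,
\]
and $M_y\ge M_*$ at time $t_*$ with probability $1-o(1)$.
\end{proposition}
\begin{proof}
Let $y_1=H-\lceil K_0q\rceil$ and $y_2=y_1-\lceil q\rceil$. Choose $K_1$ so that $y\le y_2-\lceil3q\rceil$. Let $\zeta$ be the first time at which $W(y_1)<q/100$. By Lemma~\ref{lem:budget}, $\E\int_0^\zeta W_t(y)\,dt\le CqD$ and $\E\zeta\le CD$.

After time $\zeta$, convexity gives $U(y_2+1)-U(y_2)\le1/2$. By Lemma~\ref{lem:field}(1), each new particle then has its parent above layer $y_2$ with probability at least $1/2$. So $M=M_{y_2}$ increases at rate at least $N/(2d)$, and spends expected time at most $2d/N$ at each value. Markov's inequality gives the second claim.

By Lemma~\ref{lem:field}, $W(y)\le2V(y_2)+2/N\le2N/(\gamma dM)+2/N$. For $M>M_*$ we use instead $W(y)\le\sqrt N\,V(y_2)\le4\sqrt N\,2^{-\gamma M/(2N)}$. Hence
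\[
\E\int_\zeta^\infty W_t(y)\,dt\le\frac{2d}N\sum_{1\le M\le M_*}\Big(\frac{2N}{\gamma dM}+\frac2N\Big)+o(1)\le\frac{CL}\gamma=CqD .\qedhere
\]
\end{proof}

\section{Bounds on the one-arm domination time}\label{sec:bounds}
The lower bound comes from the creation of new trees. For the upper bound, we show that a tree with a large lead is likely to win, and then repeat the attempt.

\subsection{Lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use only \eqref{eq:first} and $W(y)\le y$ for $y\ge0$, which hold on every cylinder. Let $h=\lceil3L\rceil$. Initially $Z_1\le2N$, and $Z_1\ge e^h$ once $H$ reaches $h$. By \eqref{eq:first}, this happens before time $1/10$ with probability at most $2Ne^{3h/10-h}=o(1)$.

Let $m=\lfloor N/(dL^2)\rfloor$. With probability $1-o(1)$, more than $m$ particles arrive by time $1/10$. While $H<h$ and at most $m$ particles are present, the next particle attaches to one of them with probability at most $m(d+2)h/N=o(1)$. Thus, with probability $1-o(1)$, particles $m$ and $m+1$ both attach to the base. They start different trees, and one of these is finite.
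\end{proof}

\subsection{Upper bound and tail}
A tree $\cT$ \emph{leads by $\ell$} if every point of the aggregate outside $\cT$, including the base, has height at most $H-\ell$.

\begin{proposition}\label{prop:reduce}
There is a constant $K_2$ with the following property. Let $\pi\ge e^{-N/2}$. Suppose that from every initial aggregate, with probability at least $\pi$, some tree leads by $K_2q$ at some time before $L^2/\gamma$. Then
\[
\P\Big(\upsilon_G>t\,\frac{NL^4}{\gamma\pi^2}\Big)\le e^{-t}\qquad\text{for all }t\ge1.
\]
\end{proposition}
\begin{proof}
Call a state \emph{safe} if there are a tree $\cT$ and a level $y\ge0$ such that $M_y\ge M_*$ and all particles above layer $y$ belong to $\cT$.

\smallskip\noindent\textbf{Step 1: a lead produces a safe state.}
Suppose that $\cT$ leads by $K_2q$ at time $0$. Let $y=H-\lceil K_1q\rceil$, and let $B$ be the complement of $\cT$ in the aggregate. Initially $Z_D(B)\le2Nd^{H-K_2q}$. By Proposition~\ref{prop:budget}, there is a constant $C'$ such that $\int_0^\infty W_t(y)\,dt\le C'qD$ with probability at least $3/4$.

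Until $B$ reaches layer $y$, \eqref{eq:first} applies. With probability at least $1-1/N$, the corresponding supermartingale never exceeds $N$ times its initial value. On both events, up to and including the time at which $B$ reaches layer $y$,
\[
Z_D(B)\le2N^2d^{3C'q}d^{H-K_2q}<d^y,
\]
provided $K_2$ is large. So $B$ never reaches layer $y$. With Proposition~\ref{prop:budget}, the state at time $t_*$ is safe with probability at least $1/2$.

Let $m_*=\lceil4NL^3/\gamma\rceil$. More than $m_*$ particles arrive by time $2t_*$ with probability at most $e^{-N}$. Hence, from any aggregate, a safe state is reached within $m_*$ particles with probability at least $\pi/3$.

\smallskip\noindent\textbf{Step 2: a safe state persists.}
In a safe state, call a new particle a \emph{violation} if its parent has height at most $y$. Before the first violation, each new particle joins $\cT$ and increases $M_y$ by one. A violation has probability $U(y+1)-U(y)\le V(y+1)$, and $M_{y+1}\ge M_y-N$. By Lemma~\ref{lem:field}(3), the $j$-th new particle is the first violation with probability at most
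\begin{equation}\label{eq:violation}
C\,2^{-L^2/2-\gamma j/(2N)}.
\end{equation}

\smallskip\noindent\textbf{Step 3: repetition.}
A \emph{trial} ends after $m_*$ particles if no safe state has been reached by then. Otherwise it ends at the first violation. Let $J\le\infty$ be its number of particles, and let $\lambda=\pi/(12m_*)$. The sum over $j$ of $e^{\lambda j}$ times \eqref{eq:violation} is $o(1)$. Hence, from any aggregate,
\[
\E[e^{\lambda J};J<\infty]\le e^{\lambda m_*}(1-\pi/6)\le e^{-\pi/12}.
\]
Run successive trials until one is infinite. Then $\upsilon_G$ is at most $m_*$ plus the total length of the finite trials. The strong Markov property gives $\E e^{\lambda\upsilon_G}\le C/\pi$. Markov's inequality completes the proof.
\end{proof}

\section{Domination under a spectral gap}\label{sec:gap}
In this section we work in regime (A) and prove Theorem~\ref{thm:gap}. We create a lead by forcing a vertical needle, and bound the cost with Lemma~\ref{lem:tilt}.

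Fix an initial aggregate with maximal height $H_0$, and write $h(x,y)=y-H_0$. Choose an occupied point $p_0$ with $h(p_0)=0$, and let $p_k$ be the point $k$ steps above it. Let $m=\lceil KL/\gamma\rceil$, where the constant $K\ge4$ is chosen so that $m/2\ge K_2q$. Put
\[
a=\log(d+2)+2,\qquad b=(d+2)e^a,\qquad\epsilon=\frac{\gamma}{20K},\qquad\Lambda=\frac{2b}\epsilon .
\]
Then $e^{\epsilon m}\le N^{1/10}$. Let $\bar F=W(H_0+4m)\ge1$, and call $\tau=\int\bar F\,dt$ the \emph{clock}.

Define a law $\Q$ as follows. When the needle consists of $p_1,\dots,p_k$, the edge $(p_k,p_{k+1})$ rings at rate $\Lambda\bar F$, and all other edges into $\{p_j:j>k\}$ are switched off. The remaining edges keep their rates. We stop when $p_m$ is added, or when some particle reaches $h=2m$.

\subsection{Comparison with independent growth}
Measured by the clock, the needle grows at the times $\tau_1<\tau_2<\cdots$ of a Poisson process of rate $\Lambda$, and every unforced edge rings at rate at most $1$. We may therefore construct the process by thinning independent rate-one Poisson processes on the directed edges.

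Let $O_k$ be the set of points that can be reached from $\{h\le0\}$ along a self-avoiding path whose edges ring in order during $[0,\tau_{k+1}]$. Let $O'_k$ be the set of points that can be reached in this way from some $p_i$, $1\le i\le k$, during $[\tau_i,\tau_{k+1}]$. Before clock time $\tau_{k+1}$, the needle and its descendants lie in $O_k'$, and the rest of the aggregate lies in $O_k$.

There are at most $(d+2)^l$ paths of length $l$ ending at a given point. Each rings in order within clock time $s$ with probability at most $s^l/l!$. Also
\[
\sum_{l\ge r}\frac{((d+2)s)^l}{l!}\le e^{-ar+bs},\qquad\E e^{b\tau_1}\le e^\epsilon .
\]
Therefore
\begin{equation}\label{eq:paths}
\Q(p\in O_k)\le e^{-ah(p)+\epsilon(k+1)},\qquad
\Q(p\in O_k')\le\sum_{i=1}^ke^{-a\operatorname{dist}(p,p_i)+\epsilon(k+1-i)} .
\end{equation}
By a union bound, with probability $1-o(1)$ the set $O_{m-1}$ lies below $h=m/2$, the set $O'_{m-1}$ lies below $h=2m$, and $\tau_m\le m$. On this event the needle is completed before real time $m\le L^2/\gamma$, and its tree leads by $m/2$.

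\subsection{Harmonic measure of the tip}
Consider the aggregate $A$ just before clock time $\tau_{k+1}$, assuming that we have not stopped. By Lemma~\ref{lem:energy},
\[
\sigma_{H_0+4m}\le e^{-2m\sqrt\gamma}\sigma_H\le N^{-7}U(H).
\]
Hence $u\ge\bar F/2$ on the layer $h=4m$. Let $\mathbf P^\uparrow_p$ be the law of the discrete-time walk from $p$, conditioned to reach $h=4m$ before $h=0$ and stopped there. Then
\[
u(p)\ge\frac{\bar F}2\cdot\frac{h(p)}{4m}\,\mathbf P^\uparrow_p(\text{avoid }A).
\]
Let $J_k$ be the smallest $j\ge1$ such that $\mathbf P^\uparrow_{p_{k+j}}(\text{hit }A)\le3/4$. If we have already stopped, put $J_k=0$. The conditioned walk from relative height $s$ descends to $h\le s'$ with probability at most $s'/s$. Since $A\subset\{h<2m\}$, it follows that $J_k\le3m-k$. The column above $p_k$ is vacant, so $u(p_{j+1})\le(d+2)u(p_j)$ for $j>k$. Consequently,
\begin{equation}\label{eq:tip}
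u(p_{k+1})\ge(d+2)^{-J_k}\,\frac{k+1}{32m}\,\bar F .
\end{equation}

\begin{lemma}\label{lem:J}
For $0\le k<m$ we have $\E_\Q J_k\le C/\gamma$.
\end{lemma}
\begin{proof}
Let $g$ be the Green function of the discrete-time walk killed at $h=0$ and $h=4m$. We diagonalize $P$. The constant eigenfunction gives the Green function of a one-dimensional walk, divided by $N$. Every other eigenfunction gives a one-dimensional walk killed at rate at least $\gamma d$. Thus
\[
g(p,p')\le C\Big(\frac mN+\gamma^{-1/2}e^{-\sqrt\gamma\,|h(p)-h(p')|}\Big).
\]
The conditioned walk has Green function $g^\uparrow(p,p')=g(p,p')h(p')/h(p)$. Its sum over the layer $h(p')=h'$ is at most $(d+2)h'$.

Let $s=k+j$ with $1\le j\le3m-k$. The conditioned walk from $p_s$ descends to $h\le s/2$ with probability at most $1/2$. By Markov's inequality,
\[
\Q(J_k>j)\le4\sum_{p':\,h(p')>s/2}g^\uparrow(p_s,p')\big[\Q(p'\in O_k)+\Q(p'\in O'_k)\big].
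\]
By \eqref{eq:paths}, the contribution of $O_k$ is at most $C\sum_{h'>s/2}h'e^{-2h'+\epsilon s}\le Ce^{-j/2}$.

For $O_k'$, note that at most $(d+2)^l$ points $p'$ lie at distance $l$ from $p_i$. Each has $h(p')/s\le1+l$ and $|s-h(p')|\ge s-i-l$. Since $(d+2)e^{-a}=e^{-2}$, the sum over $l$ converges, and the contribution is at most
\[
C\sum_{i=1}^ke^{\epsilon(k+1-i)}\Big(\frac mN+\gamma^{-1/2}e^{-\sqrt\gamma(s-i)}\Big)\le Cm^2N^{-9/10}+\frac C\gamma e^{-j\sqrt\gamma}.
\]
We bound each probability also by $1$, and sum over $j$. This gives
\[
\E_\Q J_k\le C\gamma^{-1/2}\log(2/\gamma)+Cm^3N^{-9/10}\le C/\gamma,
\]
where we used $\gamma\ge N^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We bound the cost $\cK$ of Lemma~\ref{lem:tilt}. By \eqref{eq:tip} and Lemma~\ref{lem:J}, the forced steps contribute in expectation at most
\[
\sum_{k=0}^{m-1}\Big(\log\frac{32\Lambda dm}{k+1}+\log(d+2)\,\E_\Q J_k\Big)\le\frac{Cm}\gamma .
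\]
It remains to bound the integral of the original rates of the modified edges. Let $J_k'$ be the largest $j$ such that $p_{k+j}$ has a neighbor in $O_k\cup O_k'$. By \eqref{eq:paths}, $\Q(J'_k\ge j)\le Ce^{-j}$. Between clock times $\tau_k$ and $\tau_{k+1}$, where $\tau_0=0$, the integral is at most $(d+2)J_k'(\tau_{k+1}-\tau_k)$. This has bounded mean by Cauchy--Schwarz.

Hence $\E_\Q\cK\le Cm/\gamma\le CL/\gamma^2$. By Lemma~\ref{lem:tilt}, the hypothesis of Proposition~\ref{prop:reduce} holds with $\pi=N^{-C/\gamma^2}\ge e^{-N/2}$. The theorem follows.
\end{proof}

\section{Nearly linear domination time}\label{sec:linear}
In this section we work in regime (B) and prove Theorem~\ref{thm:linear}. Fix a small $\delta\in(0,1/10]$. Constants do not depend on $\delta$, but the terms $o(\cdot)$ may. Put
\[
\theta_\pm=(1\pm\delta)D,\qquad Y_\pm=e^{-\theta_\pm H}Z_{\theta_\pm}.
\]
Then $1\le Y_+\le Y_-\le2N$. These quantities measure how crowded the top of the aggregate is.

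\subsection{Reaching a sparse top}
\begin{lemma}\label{lem:sparse}
From any aggregate, the expected time until $Y_+\le e^{\theta_+}$ is at most $2q$.
\end{lemma}
\begin{proof}
Let $S_\pm=\sum_ze^{\theta_\pm z}n_z\hat U(z)$ and $v_\pm=S_\pm/Z_{\theta_\pm}$. Since $\hat U$ is nondecreasing, $1\le v_-\le v_+$. The rate of upward births from layer $z$ is $d^{-1}(n_zU(z+1)+e_z)$, where $|e_z|\le\sqrt{n_z}\,\sigma_{z+1}$. By \eqref{eq:weighted}, $\sum_ze^{\theta_\pm z}|e_z|=o(S_\pm)$.

Using \eqref{eq:weighted} also for the other births, we get $\cL Z_{\theta_-}\le2S_-+2d^{-\delta}S_-$. Hence $\cL\log Z_{\theta_-}\le3v_+$.

For $\theta_+$ we need a lower bound. By Lemma~\ref{lem:field}(1), the bound $n_z\le N$, and \eqref{eq:weighted},
\[
\sum_ze^{\theta_+z}n_z\big(\hat U(z)-U(z+1)\big)\le\sum_ze^{\theta_+z}\sum_{j\ge1}\Phi_{z+j}\le4de^{-\theta_+}S_+=o(S_+).
\]
So upward births alone increase $Z_{\theta_+}$ at mean rate at least $d^\delta S_+/2$. While $Y_+>e^{\theta_+}$, no birth more than doubles $Z_{\theta_+}$, and thus $\cL\log Z_{\theta_+}\ge d^\delta v_+/4$.

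Consider
\[
\Xi=\frac{\log Z_{\theta_-}}{\theta_-}-\frac{\log Z_{\theta_+}}{\theta_+}=\frac{\log Y_-}{\theta_-}-\frac{\log Y_+}{\theta_+}\in[0,2q].
\]
Since $d^\delta/D\to\infty$, we have $\cL\Xi\le-1$ while $Y_+>e^{\theta_+}$. Optional stopping proves the lemma.
\end{proof}

Call a birth a \emph{record} if it increases $H$. Records occur at rate $R=d^{-1}\langle\one_H,u_{H+1}\rangle\le n_HF/d$.

\begin{lemma}\label{lem:record}
Let $Y$ be either $Y_+$ or $Y_-$.
\begin{enumerate}
\item If $Y\le N^{1/4}$, then $U(H)\ge q/3$ and $F=(1+o(1))U(H)$.
\item In every state, $R\ge F/(400\,d\,Y^2)$.
\item If $Y_-\le d$, then $R\ge n_HF/(2d)$, and horizontal births in layer $H$ occur at rate at least $(1-o(1))n_HF$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta$ be the exponent corresponding to $Y$.

(1) By Lemma~\ref{lem:field}(2) it suffices to prove the first claim, and we may assume $U(H)\le q$. Then $F\le2q$. The top $\lceil q/2\rceil$ layers contain at most $Ye^{\theta q/2}\le N^{9/10}$ points, each receiving flux at most $2(d+2)q$. Their total flux is $o(N)$. By Lemma~\ref{lem:field}(1), the increments of $U$ across these layers are $1-o(1)$.

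(2) Since $n_{H-j}\le Ye^{\theta j}$, \eqref{eq:sigmaup} gives, for $k\ge0$,
\begin{equation}\label{eq:topfluct}
\sigma_{H+k}\le4(2/d)^k\,\hat U(H)\Big(\sqrt{n_H}+\frac4d\sqrt{e^\theta Y}\Big)\le5(2/d)^k\,\hat U(H)\sqrt Y .
\end{equation}
Let $k\ge1$ be minimal with $5(2/d)^k\sqrt Y\le1/2$. Then $u\ge\hat U(H)/2$ on layer $H+k$, and $(d+2)^{k-1}\le(d/2)^{2(k-1)}\le100Y$. Descending one layer at a time gives $u\ge\hat U(H)/(200Y)$ on layer $H+1$. Finally, $F\le2Y\hat U(H)$. This follows from (1) if $Y\le N^{1/4}$, and from Lemma~\ref{lem:field}(2) otherwise.

(3) Here the first inequality in \eqref{eq:topfluct} gives $\sigma_{H+k}\le5(2/d)^k\hat U(H)\sqrt{n_H}$. The horizontal rate is at least $n_HU(H)-\kappa\sqrt{n_H}\,\sigma_H$, and $dR\ge n_H\hat U(H)-\sqrt{n_H}\,\sigma_{H+1}$. Now apply (1).
\end{proof}

\subsection{Accelerating the records}
Start from an aggregate with $Y_+\le e^{\theta_+}$. In this section the clock is $\tau=\int F\,dt$. Put
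\[
m_1=\lceil4\delta q\rceil,\qquad\ell=\lceil q/\sqrt\delta\,\rceil,\qquad I=1+\lceil11\log(2/\delta)\rceil,\qquad m_2=I\ell,\qquad s_0=(1-2\delta)D .
\]
Let $\xi_1,\xi_2,\dots$ be independent. For $k\le m_1$, let $\xi_k$ be exponential with rate $d$. For $k>m_1$, let $\xi_k-s_0$ be exponential with rate $3$.

Under $\Q$, the $k$-th record occurs when the clock has advanced by $\xi_k$ since the previous record, or since the start if $k=1$. We call this interval the $k$-th \emph{period}. The edge of a record is chosen in proportion to the original rates, and all other births keep their rates. The \emph{first stage} consists of the first $m_1$ periods, and the \emph{second stage} of the next $m_2$. We stop after the second stage. The record rate under $\Q$ is $dF$ in the first stage, and either $0$ or $3F$ in the second. Until the proof of Theorem~\ref{thm:linear}, $\E$ refers to $\Q$.

Let $Y_\pm^k$ and $\tilde Y_\pm^k$ be the values just after and just before the $k$-th record. Within a period, $Y_\pm e^{-\psi(\theta_\pm)\tau}$ is a supermartingale by \eqref{eq:first}, even given all the $\xi_k$. Hence
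\begin{equation}\label{eq:rec}
\E\tilde Y_\pm^{k+1}\le\E Y_\pm^k\cdot\E e^{\psi(\theta_\pm)\xi_{k+1}},\qquad Y_\pm^{k+1}=1+e^{-\theta_\pm}\tilde Y_\pm^{k+1}.
\end{equation}

In the first stage $\E e^{\psi(\theta_\pm)\xi_k}\le2$, so $\E Y_+^k\le d^2$ and $\E\tilde Y_+^k\le2d^2$. Initially,
\[
n_{H-j}\le\min\big(N,e^{\theta_+(j+1)}\big)\le N^{3\delta}d^{(1-2\delta)(j+1)},
\]
and so $Y_-^0\le2dN^{3\delta}$. By \eqref{eq:rec},
\begin{equation}\label{eq:stage1}
\E\tilde Y_-^{m_1}\le2\Big(2+(2e^{-\theta_-})^{m_1-1}\,2dN^{3\delta}\Big)\le6 .
\end{equation}

From now on write $\theta=\theta_-$ and $\psi=\psi(\theta_-)\le1+2d^{-\delta}$. In the second stage $\E e^{\psi\xi_k}\le2d^{1-2\delta}$, so \eqref{eq:rec} and \eqref{eq:stage1} give $\E Y_-^k\le2$. By the maximal inequality, in each period of the second stage,
\begin{equation}\label{eq:stage2}
\E\tilde Y^k_-\le4d^{1-2\delta},\qquad\Q\big(\sup Y_-\ge x\big)\le4d^{1-2\delta}/x .
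\end{equation}

\begin{lemma}\label{lem:cost}
The cost in Lemma~\ref{lem:tilt} satisfies $\E\cK\le C\sqrt\delta\log(1/\delta)\,L$.
\end{lemma}
\begin{proof}
We have $R\le FY_\pm/d$. So the mean of $\int R\,dt$ over period $k+1$ is at most
\[
d^{-1}\,\E Y^k_\pm\;\E\big[\xi_{k+1}e^{\psi(\theta_\pm)\xi_{k+1}}\big].
\]
This is bounded, using $Y_+$ in the first stage and $Y_-$ in the second.

By Lemma~\ref{lem:record}(2), a record in the first stage contributes at most $\log(400d^2(\tilde Y_+^k)^2)$ to $\cK$. By Jensen's inequality this has mean at most $CD$.

Consider a period of the second stage. By \eqref{eq:stage2}, $Y_-\le d$ throughout the period with probability $1-o(1)$. While $Y_-\le d$, Lemma~\ref{lem:record}(3) shows that $n_H$ dominates a Yule process of rate $1-o(1)$ in clock time. After clock time $s_0$, that process has a geometric distribution with mean $d^{1-2\delta-o(1)}$. Hence, with probability $1-o(1)$, we have $Y_-\le d$ and $n_H\ge d^{1-3\delta}$ just before the record.

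On this event Lemma~\ref{lem:record}(3) gives $\log(3F/R)\le3\delta D+2$. In every case, Lemma~\ref{lem:record}(2) gives $\log(3F/R)\le C+3D+2\tilde Y^k_-/d$. By \eqref{eq:stage2}, the mean contribution of the record is at most $4\delta D$. Altogether, $\E\cK\le CDm_1+5\delta Dm_2$, which proves the lemma.
\end{proof}

\subsection{Amplification of the lead}
\begin{lemma}\label{lem:amplify}
If $\delta$ is small enough, then with $\Q$-probability at least $1/2$ the second stage ends before time $L^2/2$, with a tree that leads by $\ell$.
\end{lemma}
\begin{proof}
Since $F\ge1$, the total duration is at most $\sum_{k\le m_1+m_2}\xi_k$. This is less than $L^2/2$ with probability $1-o(1)$.

Reset time to $0$ at the start of the second stage, and let $H_0$ be the maximal height at that time. Color the last record particle and its future descendants red. Let $B$ be the rest of the aggregate, and put $b=\theta^{-1}\log Z_\theta(B)$. Every point of $B$ has height at most $b$. While $b<H$, all records are red, and \eqref{eq:first} applies to $B$ with the level $\lfloor b\rfloor+1$.

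\smallskip\noindent\textbf{Step 1: a small lead.}
Initially $Z_\theta(B)=e^{\theta(H_0-1)}\tilde Y_-^{m_1}$. Define
\[
\beta_t=H_0-1+\frac\delta3+\frac\psi\theta\int_0^tW_s(\lfloor b_s\rfloor+1)\,ds .
\]
By \eqref{eq:stage1} and the maximal inequality, with probability $1-o(1)$ we have $b_t\le\beta_t$ up to and including the first time at which $b\ge H$.

Next, $(1-\delta/2)\theta\ge(1-3\delta/2)D$. The exponential Markov inequality therefore gives
\[
\Q\Big(\psi\sum_{j=1}^k\xi_{m_1+j}>(1-\delta/2)\theta k\Big)\le(2d^{-\delta/2})^k .
\]
With probability $1-o(1)$, none of these events occurs. Suppose that $H=H_0+k$ and that $b$ has not reached $H$ at an earlier time. Then $W(\lfloor b\rfloor+1)\le F$ at all earlier times, and so $\beta\le H_0-1+\delta/3+(1-\delta/2)(k+1)$. Writing $\Gamma=H-\beta$, we obtain
\begin{equation}\label{eq:linear}
\Gamma\ge\delta k/2+\delta/6>0 .
\end{equation}
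Hence $b\le\beta<H$ and \eqref{eq:linear} hold throughout the second stage.

\smallskip\noindent\textbf{Step 2: three more good events.}
For $1\le i<I$, let \emph{round} $i$ be the time interval during which $H$ rises from $H_0+i\ell$ to $H_0+(i+1)\ell$. Put $y_i=H_0+(i-1)\ell$. We require the following.
\begin{itemize}
\item[(a)] $F\ge q/3$ throughout the second stage.
\item[(b)] $(\psi/\theta)\int F\,dt\le k+o(q)$ over every interval of the second stage that contains $k$ records.
\item[(c)] $\int W(y_i)\one\{W(y_i)\ge q/100\}\,dt\le\ell\theta/10$ over round $i$, for every $i$.
\end{itemize}
Event (a) has probability $1-o(1)$, by \eqref{eq:stage2} with $x=N^{1/4}$, a union bound, and Lemma~\ref{lem:record}(1). For (b), note that $\psi s_0\le\theta$. With probability $1-o(1)$, the variables $\xi_k-s_0$ of the second stage sum to at most $m_2=o(q\theta)$.

For (c), apply Lemma~\ref{lem:budget} at the start of each round. This is allowed when $\ell\ge K_0q$, because $\Q$ modifies only vertical births. By Markov's inequality, (c) fails with probability at most $CI\sqrt\delta$, which is less than $1/4$ for small $\delta$.

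\smallskip\noindent\textbf{Step 3: the lead grows geometrically.}
Assume all these events. Let $\Gamma_i$ be the value of $\Gamma$ when $H$ reaches $H_0+i\ell$, and put $a=\min(\Gamma_i,2\ell)/2$. By \eqref{eq:linear}, $\delta\ell/4\le a\le\ell$. By (b), $\Gamma\ge\Gamma_i-o(q)$ throughout round $i$. Hence $\lfloor b\rfloor+1\le H+1-a$ during the round.

Before the last record of the round we also have $H+1-2\ell\le y_i$. Since $W$ is convex and nondecreasing,
\[
W(\lfloor b\rfloor+1)\le\Big(1-\frac a{2\ell}\Big)F+\frac a{2\ell}\,W(y_i).
\]
By (a), $W(y_i)\le F/10$ whenever $W(y_i)<q/100$. With (b) and (c), this gives $(\psi/\theta)\int W(y_i)\,dt\le\ell/2$ over the round. So during round $i$ the process $\beta$ increases by at most
\[
\Big(1-\frac a{2\ell}\Big)(\ell+o(q))+\frac a{2\ell}\cdot\frac\ell2=\ell-\frac a4+o(q),
\]
while $H$ increases by $\ell$. Therefore
\[
\Gamma_{i+1}\ge\Gamma_i+\tfrac1{10}\min(\Gamma_i,2\ell).
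\]
Since $\Gamma_1\ge\delta\ell/2$ and $(11/10)^{I-1}\ge2/\delta$, we conclude that $\Gamma_I\ge\ell$. The red particles belong to a single tree, and this tree leads by $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
If the theorem failed for some $\varepsilon$, there would be a sequence of counterexamples in regime (B). So it suffices to prove the bound for large $N$ in that regime.

Take $\delta$ so small that Lemma~\ref{lem:amplify} applies and $\ell\ge K_2q$. From any aggregate, Lemma~\ref{lem:sparse} shows that $Y_+\le e^{\theta_+}$ at some time before $4q$, with probability at least $1/2$. From that time on we apply Lemmas~\ref{lem:cost}, \ref{lem:amplify} and~\ref{lem:tilt}. The hypothesis of Proposition~\ref{prop:reduce} then holds with
\[
\pi=\tfrac18N^{-C\sqrt\delta\log(1/\delta)} .
\]
For small $\delta$ and large $N$ we have $NL^4/(\gamma\pi^2)\le N^{1+\varepsilon}$. This proves the theorem.
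\end{proof}

\section{The height of the finite trees}\label{sec:height}
In this section we bound the speed of the aggregate using the budget, and deduce the corollary.

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The claims about $\upsilon_G$ follow from Theorems~\ref{thm:linear} and~\ref{thm:lower}.

Start from any aggregate, with maximal height $H_0$. Let $X$ be the increase of $H$ during a time interval of length $1/6$, and let $y=H_0-\lceil K_1q\rceil$. During this interval, $F\le W(y)+X+K_1q+2$. Also $DH\le\log Z_D\le DH+\log(2N)$, and $\cL\log Z_D\le3F$ by \eqref{eq:first}. Proposition~\ref{prop:budget} gives
\[
D\,\E X\le\log(2N)+CqD+\tfrac12(\E X+K_1q+2).
\]
Since $\E X<\infty$ and $D\ge1$, we get $\E X\le Cq$. Hence $\E H_t\le Cqt$ for $t\ge1$, when we start from the base.

By Theorem~\ref{thm:linear}, with probability $1-o(1)$ all finite trees are complete by time $2dN^{\varepsilon/2}$. By Markov's inequality, the height at that time is at most $N^\varepsilon$ with probability $1-o(1)$.
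\end{proof}

\appendix
\section{Change of measure}
The following is a standard consequence of the likelihood ratio formula for jump processes.

\begin{lemma}\label{lem:tilt}
Let $\Q$ be obtained from $\P$ by replacing the rates $r_e$ of some edges by predictable rates $r'_e$, where $r'_e=0$ whenever $r_e=0$. Let $T$ be a stopping time that is finite under $\Q$. Define the cost
\[
\cK=\sum_{\text{rings of modified edges up to }T}\log_+\frac{r'_e}{r_e}\;+\;\int_0^T\sum_{e\text{ modified}}r_e\,dt .
\]
If an event $\mathcal E$ is determined by time $T$ and $\Q(\mathcal E)\ge1/2$, then $\P(\mathcal E)\ge\frac14\exp(-4\E_\Q\cK)$.
\end{lemma}
\begin{proof}
Up to time $T$,
\[
\log\frac{d\Q}{d\P}=\sum_{\text{rings}}\log\frac{r_e'}{r_e}+\int_0^T\sum_e(r_e-r'_e)\,dt\le\cK .
\]
By Markov's inequality, $\mathcal E\cap\{\cK\le4\E_\Q\cK\}$ has $\Q$-probability at least $1/4$. Integrating $e^{-\cK}$ over this event gives the claim.
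\end{proof}

\begin{thebibliography}{CLPZ26}
\bibitem[ACSS16]{ACSS16} A.~Asselah, E.~N.~M. Cirillo, B.~Scoppola and E.~Scoppola. On diffusion limited deposition. \emph{Electron. J. Probab.} 21, 2016.
\bibitem[BPP97]{BPP97} M.~T. Barlow, R.~Pemantle and E.~A. Perkins. Diffusion-limited aggregation on a tree. \emph{Probab. Theory Related Fields} 107:1--60, 1997.
\bibitem[BY08]{BY08} I.~Benjamini and A.~Yadin. Diffusion limited aggregation on a cylinder. \emph{Comm. Math. Phys.} 279:187--223, 2008.
\bibitem[CLPZ26]{CLPZ26} G.~Chen, X.~Li, E.~B. Procaccia and Y.~Zong. A Brownian web invariance principle: Localized disturbance flows and Hastings--Levitov$(0)$. arXiv:2611.22175, 2026.
\bibitem[CPZ25]{CPZ25} G.~Chen, E.~B. Procaccia and Y.~Zong. One-arm domination time in Cylindrical Hastings--Levitov$(0)$. arXiv:2507.11028, 2025.
\bibitem[DF07]{DF07} M.~M. Desai and D.~S. Fisher. Beneficial mutation--selection balance and the effect of linkage on positive selection. \emph{Genetics} 176:1759--1798, 2007.
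\bibitem[DM11]{DM11} R.~Durrett and J.~Mayberry. Traveling waves of selective sweeps. \emph{Ann. Appl. Probab.} 21:699--744, 2011.
\bibitem[Fri08]{Fri08} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195(910), 2008.
\bibitem[FSZ26]{FSZ26} X.-M. Fu, T.~Sun and Y.~Zong. Sharp asymptotics for the tree-completion time in cylindrical Hastings--Levitov$(0)$. arXiv:2608.06925, 2026.
\bibitem[HL98]{HL98} M.~B. Hastings and L.~S. Levitov. Laplacian growth as one-dimensional turbulence. \emph{Physica D} 116:244--252, 1998.
\bibitem[Kes87]{Kes87} H.~Kesten. How long are the arms in DLA? \emph{J. Phys. A} 20:L29--L33, 1987.
\bibitem[LOP22]{LOP22} O.~Louidor, C.~Oh and E.~B. Procaccia. A toy model for DLA arm growth in a wedge. arXiv:2208.09835, 2022.
\bibitem[LPS88]{LPS88} A.~Lubotzky, R.~Phillips and P.~Sarnak. Ramanujan graphs. \emph{Combinatorica} 8:261--277, 1988.
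\bibitem[NT12]{NT12} J.~Norris and A.~Turner. Hastings--Levitov aggregation in the small-particle limit. \emph{Comm. Math. Phys.} 316:809--841, 2012.
\bibitem[Sch17]{Sch17} J.~Schweinsberg. Rigorous results for a population model with selection II: genealogy of the population. \emph{Electron. J. Probab.} 22, 2017.
\bibitem[WS81]{WS81} T.~A. Witten and L.~M. Sander. Diffusion-limited aggregation, a kinetic critical phenomenon. \emph{Phys. Rev. Lett.} 47:1400--1403, 1981.
\end{thebibliography}
\end{document}
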